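\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Superposed locally periodic microstructures]{Sharp regularity and field concentration in the homogenization of superposed locally periodic microstructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

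\begin{abstract}
We study elliptic systems with smooth coefficients $A(x,\Phi(x)/\ve)$, where $A$ is periodic in its second argument and $\Phi$ is a generic map with any number of components. This class contains curved layers and superpositions of differently strained lattices. We show that the uniform regularity theory of periodic homogenization fails in this class, and we determine what replaces it. A single exponent $\alpha_*\le1$, defined by cell problems at a countable set of resonance points, governs the behaviour of solutions. For $p\ge2$, uniform $W^{1,p}$ estimates hold if and only if $p<d/(1-\alpha_*)$. The largest gradient is $\ve^{-(1-\alpha_*)/2+o(1)}$. The $L^2$ error of homogenization is of almost first order if and only if $\alpha_*\ge2-d/2$. For a generic smooth isotropic conductivity built on two strained lattices, the uniform Lipschitz estimate fails in every ball.
\end{abstract}

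\maketitle

\section{Introduction}

In fibre composites, layered tissues and strained bilayers, the spacing and orientation of the microstructure vary from place to place. The locally periodic (l-p) two-scale convergence and unfolding methods of Ptashnyk \cite{P13,P15} treat such materials by attaching a periodicity cell to each macroscopic point. They identify the macroscopic equation. To use this equation in a nonlinear model, or to predict damage, one must also know how accurate it is and whether the microscopic fields stay bounded. For smooth periodic media the answers are classical: the error is of order $\ve$, and gradients are bounded independently of $\ve$ \cite{AL,Shen}.

We answer these questions for the coefficients
\begin{equation}\label{coef}
A^\ve(x)=A\big(x,\Phi(x)/\ve\big),\qquad \Phi:\overline\Omega\subset\R^d\to\R^m,
\end{equation}
where $A$ is periodic in the second variable and $m$ is arbitrary. When several l-p structures are superposed, a periodicity cell need not exist even locally.

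The main new point is that the frozen cell problem, which is valid almost everywhere, does not control the size of solutions. At a critical point of a combination $k\cdot\Phi$, $k\in\Z^m\setminus\{0\}$, the medium develops a second length scale $\sqrt\ve$, and the effective tensor has a conical singularity. We prove that these cones determine the exact range of the uniform $W^{1,p}$ estimates, the exact power at which gradients grow outside this range, and the threshold for almost first order convergence. The conical points are often dense, so they cannot be cut out and treated one at a time.

Section~\ref{s:micro} describes the microstructures and Section~\ref{s:def} defines the cones and their exponents. The results are stated in Section~\ref{s:main}. Section~\ref{s:near} analyses a single resonance point. Upper and lower bounds for gradients are proved in Sections~\ref{s:upper} and~\ref{s:lower}, and error estimates in Section~\ref{s:error}. Section~\ref{s:appl} treats strained lattices and layered bodies. Section~\ref{s:disc} records the limits of the results.

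We recall the closest earlier work. Coefficients of the form \eqref{coef} with $D\Phi$ of rank $m\le d$ go back to \cite{BLP,Briane}. In that case Xu and Niu \cite{XN} proved sharp convergence rates and uniform interior Lipschitz estimates; see \cite{KMR} for numerical analysis and \cite{Senik} for error estimates in piecewise l-p media. For linear $\Phi$ and arbitrary $m$ one obtains the quasi-periodic media of Kozlov \cite{Kozlov}. For these, Niu and Zhuge \cite{NZ} proved uniform $W^{1,p}$ estimates for all $1<p<\infty$ without a Diophantine condition, and Lipschitz estimates for arbitrary frequencies are treated in \cite{NWXZ}. Thus neither curvature of independent phases nor resonance of linear phases destroys uniform regularity. We show that the two together do. Systems of phases which are non-resonant only almost everywhere are familiar in nonlinear geometric optics \cite{JMR}. Singular solutions for coefficients homogeneous of degree zero are classical \cite{Meyers}, and laminates were used to produce poor integrability in \cite{Faraco}. We know of no earlier sharp regularity theory for curved resonant phases.

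To illustrate the mechanism, consider two lattices, one strained by a map $\Psi$, and the conductivity $a(x/\ve,\Psi(x)/\ve)$. The Fourier mode $(k',k'')$ of $a$ has the local wave vector $(k'+D\Psi(x)^Tk'')/\ve$. Near a non-degenerate zero of this vector, the mode forms moir\'e rings or hyperbolas of size $\sqrt\ve$. After the other modes have averaged out, these act as curved layers, which can focus the field towards their centre.

\section{Superposed locally periodic microstructures}\label{s:micro}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^\infty$ domain. Put $\T=\R/\Z$ and $\M=\R^{N\times d}$, where $N\ge1$. Let $\Phi\in C^\infty(\overline\Omega;\R^m)$, and let $A$ be a $C^\infty$ function on $\overline\Omega\times\T^m$ whose values are symmetric positive definite maps of $\M$. For $0<\ve\le1$ we consider
\[
L_\ve=-\dv(A^\ve\nabla\,\cdot\,):H^1_0(\Omega;\R^N)\to H^{-1}(\Omega;\R^N),
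\]
with $A^\ve$ given by \eqref{coef}. For $k\in\Z^m$ write $\varphi_k=k\cdot\Phi$ and $\xi_k=\nabla\varphi_k$.

\begin{assumption}\leavevmode
\begin{itemize}
\item[(A1)] For $k\ne0$, the critical points of $\varphi_k$ in $\overline\Omega$ are non-degenerate and do not lie on $\partial\Omega$. If $k,l$ are linearly independent, then $\varphi_k$ and $\varphi_l$ have no common critical point.
\item[(A2)] There is $s>m$ such that $\sum_{k\ne0}|k|^{-s}\big\||\xi_k|^{-1}\big\|_{L^q(\Omega)}<\infty$ for all $1\le q<d$.
\end{itemize}
\end{assumption}

We assume (A1) throughout. Condition (A2) is used only in Theorem~\ref{t:rate}(ii). The set of \emph{resonance points}
\[
\cZ=\{z\in\Omega:\ \xi_k(z)=0\text{ for some }k\ne0\}
\]
is countable. The group $\cK_x=\{k:\xi_k(x)=0\}$ is trivial for $x\notin\cZ$. For $x\in\cZ$ it is generated by one primitive vector.

\begin{lemma}\label{l:generic}
(i) For every smooth $\Phi$ and almost every $M\in\R^{m\times d}$, the map $\Phi(x)+Mx$ satisfies (A1) and (A2).

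(ii) For every smooth $\Psi:\overline\Omega\to\R^{m-d}$ and almost every $M$, so does $(x,\Psi(x)+Mx)$. If some combination $e\cdot\Psi$ has an everywhere invertible Hessian, then $\cZ$ is dense in $\Omega$.
\end{lemma}

\begin{proof}
(i) The critical points solve $\xi_k(x)=-M^Tk$. The critical values of $\xi_k$ and the set $\xi_k(\partial\Omega)$ are null in $\R^d$, and the image of $(\xi_k,\xi_l)$ is null in $\R^{2d}$. The maps $M\mapsto M^Tk$ and, for independent $k,l$, $M\mapsto(M^Tk,M^Tl)$ are onto. This gives (A1). For $q<d$ the integral of $|\xi+M^Tk|^{-q}$ over a bounded set of matrices is bounded uniformly in $\xi$ and $k\ne0$. Fubini's theorem gives (A2) with $s=m+1$.

(ii) Write $k=(k',k'')$. If $k''=0$, then $|\xi_k|\ge1$. Hence independent vectors $k,l$ with a common critical point have independent $k'',l''$, and the argument of (i) applies. Finally, each $x$ is a non-degenerate critical point of $\varkappa\cdot\Phi$ for a real vector $\varkappa=(\varkappa',e)$. By the implicit function theorem, nearby rational directions give resonance points near $x$.
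\end{proof}

We write $B_r(x)$ for balls and $\|\cdot\|_p$ for $L^p$ norms. The sign $\lesssim$ allows a constant independent of $\ve$.

\section{Definitions of the effective tensor and of the resonance exponents}\label{s:def}

Fix $x\in\overline\Omega$. For $\chi:\T^m\to\R^N$ put $\mathsf D\chi=\nabla_\theta\chi\,D\Phi(x)$. Let $\Gamma_x$ be the orthogonal projection of $L^2(\T^m;\M)$ onto the closure of the range of $\mathsf D$. It acts on the $l$-th Fourier coefficient by $P\mapsto P\xi_l\otimes\xi_l/|\xi_l|^2$ if $l\notin\cK_x$, and by zero otherwise. For $P\in\M$, the Lax--Milgram lemma gives a unique solution $F_xP$ of the cell problem
\begin{equation}\label{cell}
F_xP-P\in\operatorname{ran}\Gamma_x,\qquad \Gamma_x\big(A(x,\cdot)F_xP\big)=0.
\end{equation}
Since $\Gamma_x$ commutes with translations, difference quotients show, as in \cite{Kozlov}, that $F_x$ is bounded in every $H^j(\T^m)$, uniformly in $x$.

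Let $\Pi_x$ be the projection onto the frequencies in $\cK_x$. By \eqref{cell}, $\Pi_xF_x=I$ and $\Pi_x(AF_x)=\Pi_x(F_x^TAF_x)$. The latter tensor is therefore symmetric and has the ellipticity bounds of $A$.

\begin{definition}
The effective tensor is $\bar A(x)=\int_{\T^m}AF_x\,d\theta$, and $L_0=-\dv(\bar A\nabla\,\cdot\,)$ with Dirichlet conditions. If $z\in\cZ$ and $\cK_z=\Z k$, the resonant profile $a_z\in C^\infty(\T)$ is defined by $\Pi_z(AF_z)(\theta)=a_z(k\cdot\theta)$.
\end{definition}

Along $y\mapsto\theta+D\Phi(z)y$, the field $F_zP$ is curl-free with mean $P$, and $AF_zP$ is divergence-free with mean $a_z(k\cdot\theta)P$. Hence
\begin{equation}\label{leaf}
a_z(k\cdot\theta)\text{ is the homogenized tensor of }y\mapsto A(z,\theta+D\Phi(z)y).
\end{equation}

\begin{definition}
Let $z\in\cZ$, $H=\nabla^2\varphi_k(z)$ and $n(y)=Hy/|Hy|$. The cone at $z$ is the symmetric tensor field on $\R^d\setminus\{0\}$ given by the lamination formula
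\begin{equation}\label{lam}
\cC_z(y)P\cdot P=\min\Big\{\int_\T a_z(t)\big(P+c(t)\otimes n(y)\big)\cdot\big(P+c(t)\otimes n(y)\big)\,dt:\ \int_\T c\,dt=0\Big\}.
\end{equation}
\end{definition}

The cone is smooth and homogeneous of degree zero. A \emph{power solution} with \emph{exponent} $\lambda\in\mathbb C$ is a non-zero solution of $\dv(\cC_z\nabla w)=0$ in $\R^d\setminus\{0\}$ of the form $|y|^\lambda\sum_{j\le J}\psi_j(y/|y|)\log^j|y|$. If $\re\lambda>1-d/2$, it is an $H^1_{\rm loc}$ solution in all of $\R^d$.

\begin{definition}
For $z\in\cZ$, let $\alpha_z$ be the smallest of the number $1$ and the real parts $\re\lambda>1-d/2$ of exponents of non-constant power solutions. Put $\alpha_x=1$ for $x\notin\cZ$, and
\[
\alpha_*=\inf_x\alpha_x,\qquad p_*=\frac d{1-\alpha_*},\qquad \kappa_*=\alpha_*-1+\frac d2 .
\]
The numbers $p_x$ and $\kappa_x$ are formed from $\alpha_x$ in the same way.
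\end{definition}

Meyers' estimate gives $2<p_*\le\infty$, that is, $\kappa_*>0$. We use three facts from the theory of conical points \cite{Kondratev,KMR}.
\begin{itemize}
\item[(K1)] The real parts of the exponents have no finite accumulation point.
\item[(K2)] If $\kappa<\kappa_z$, then $H^1$ solutions of $\dv(\cC_z\nabla w)=0$ in $B_1$ satisfy $\|\nabla w\|_{L^2(B_r)}\le C_\kappa r^{\kappa}\|\nabla w\|_{L^2(B_1)}$ for $r<1$.
\item[(K3)] If $\beta$ is not the real part of an exponent, a solution in $\R^d\setminus\{0\}$ with $|w|\le C|y|^\beta$ is zero.
\end{itemize}

\section{Main results}\label{s:main}

The first theorem describes the size of the microscopic fields, up to the boundary.

\begin{theorem}\label{t:reg}
(i) Let $1<p<\infty$. The operators $L_\ve^{-1}:W^{-1,p}(\Omega)\to W^{1,p}_0(\Omega)$ are bounded uniformly in $\ve$ if and only if $p_*'<p<p_*$, where $p_*'$ is the conjugate exponent.

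(ii) For $2\le p\le\infty$, as $\ve\to0$,
\[
\|\nabla L_\ve^{-1}\|_{L^\infty(\Omega)\to L^p(\Omega)}=\ve^{-\frac12\left(1-\alpha_*-\frac dp\right)_++o(1)}.
\]

(iii) The lower bound in (ii), with $\alpha_z$ in place of $\alpha_*$, holds in $L^p(\omega)$ for every neighbourhood $\omega\subset\Omega$ of $z\in\cZ$.
\end{theorem}

The same exponent decides the accuracy of the macroscopic equation.

\begin{theorem}\label{t:rate}
Let $\mathcal E(\ve)=\|L_\ve^{-1}-L_0^{-1}\|_{L^2(\Omega)\to L^2(\Omega)}$ and $\eta>0$.

(i) $\mathcal E(\ve)\to0$ as $\ve\to0$.

(ii) If (A2) holds, then $\mathcal E(\ve)\le C_\eta\,\ve^{\min\{1,\kappa_*\}-\eta}$.

(iii) If $\kappa_*<1$, then $\mathcal E(\ve)\ge c_\eta\,\ve^{(1+\kappa_*)/2+\eta}$ for small $\ve$.

\noindent Thus, under (A2), $\mathcal E(\ve)=O(\ve^{1-\eta})$ for all $\eta>0$ if and only if $\alpha_*\ge2-d/2$.
\end{theorem}

For scalar equations $\alpha_*>0$ by the De Giorgi--Nash theorem, so the last condition is automatic when $d\ge4$. The next result shows that concentration is typical, even for scalar isotropic media.

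\begin{theorem}\label{t:generic}
Let $N=1$ and $m>d$. Let $\Phi$ be an immersion for which $\cZ$ is dense, for instance as in Lemma~\ref{l:generic}(ii). For a residual set of positive functions $a\in C^\infty(\T^m)$, the conductivity $a(\Phi(x)/\ve)I$ has a dense set of points with $\alpha_z<1$. For such $a$ there is $f\in L^\infty(\Omega)$ with
\[
\limsup_{\ve\to0}\|\nabla L_\ve^{-1}f\|_{L^\infty(\omega)}=\infty\qquad\text{for every ball }\omega\subset\Omega .
\]
\end{theorem}

Finally, the exponent in Theorem~\ref{t:rate}(ii) cannot be improved in general.

\begin{theorem}\label{t:sharp}
Let $\Omega$ be the unit disc, $d=N=2$, $m=1$ and $\Phi(x)=|x|^2$. For every $\alpha\in(0,1)$ there is a smooth $A=A(\theta)$ with $\alpha_*=\kappa_*=\alpha$ and $\mathcal E(\ve)=\ve^{\alpha+o(1)}$.
\end{theorem}

\section{Two-scale approximation and the microstructure near a resonance point}\label{s:near}

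We begin with the usual identity for a corrector and a flux corrector. Below, $X(x)$ maps $\M$ linearly to $\R^N$, and $S(x)$ maps $\M$ linearly to tensors in $\R^{N\times d\times d}$ that are skew in the last two indices. Derivatives of $X$ and $S$ are taken for fixed $P\in\M$.

\begin{lemma}\label{l:two}
Let $b$ be bounded, let $X,S$ be Lipschitz, and suppose that
\begin{equation}\label{ident}
A^\ve(I+\nabla X)=b+\dv S+Y.
\end{equation}
Let $0\le\zeta\le1$ be Lipschitz, $v\in H^2(\Omega)$ and $V=v+\zeta X\nabla v$. Then $\int A^\ve\nabla V\cdot\nabla u=\int(b\nabla v+r_v)\cdot\nabla u$ for all $u\in H^1_0(\Omega)$, where
\[
|r_v|\lesssim(|Y|+1-\zeta)|\nabla v|+(|X|+|S|)\big(|\nabla^2v|+|\nabla\zeta||\nabla v|\big).
\]
\end{lemma}

\begin{proof}
The product rule gives
\[
A^\ve\nabla V=b\nabla v+\dv(S\zeta\nabla v)+(1-\zeta)(A^\ve-b)\nabla v+\zeta Y\nabla v+(A^\ve X-S)\nabla(\zeta\nabla v).
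\]
The second term is divergence-free because $S$ is skew.
\end{proof}

For the rest of this section fix $z\in\cZ$, with $k$ and $H$ as above. The \emph{model medium} on $\R^d$ is
\begin{equation}\label{model}
b^\ve(x)=a_z\big(t+Q(x)/\ve\big),\qquad Q(x)=\tfrac12Hx\cdot x,\quad t\in\T .
\end{equation}
All statements about it are uniform in $t$. We use the standard properties of $H$-convergence \cite{MT}: compactness, identification of limits by the div-curl lemma, and convergence of energy densities of solutions in the sense of distributions.

\begin{lemma}\label{l:cone}
Let $r_j^2/\ve_j\to\infty$. Then $b^{\ve_j}(r_j\,\cdot)$ $H$-converges to $\cC_z$ on every ball. If also $r_j\to0$, then so does $A^{\ve_j}(z+r_j\,\cdot)$.
\end{lemma}

\begin{proof}
We prove the second assertion. The first is the same argument with a single, exactly quadratic phase. We may freeze the slow variable at $z$. Let $c(t,y)$ be the minimizer in \eqref{lam}, so that $[a_z(P+c\otimes n)]n$ is independent of $t$. Put
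\[
G(y,\theta)=F_z(\theta)\big(P+c(k\cdot\theta,y)\otimes n(y)\big),\qquad J=A(z,\theta)G .
\]
Their means in $\theta$ are $P$ and $\cC_z(y)P$. Let $\nu_l=\xi_l(z)$ for $l\notin\Z k$, and $\nu_l=Hy$ for $l\in\Z k\setminus\{0\}$. Since $\xi_{l+k}(z)=\xi_l(z)$, \eqref{cell} shows that for $l\ne0$ the Fourier coefficients satisfy $\hat G_l=g_l\otimes\nu_l$ and $\hat J_l\nu_l=0$.

Now substitute $\theta=\Phi(z+r_jy)/\ve_j$. The gradient of the phase $l\cdot\theta$ is $\mu_j(\nu_l+o(1))$ in $C^1_{\rm loc}(\R^d\setminus\{0\})$, where $|\mu_j|\to\infty$. Hence every non-zero mode tends weakly to zero. Moreover
\[
\hat G_le^{2\pi il\cdot\theta}=\nabla\big(g_le^{2\pi il\cdot\theta}/(2\pi i\mu_j)\big)+o(1),
\]
so the curl of this mode tends to zero in $H^{-1}_{\rm loc}$. A skew potential gives the same for the divergence of each mode of $J$. The Fourier series converge absolutely and locally uniformly. By the div-curl lemma, every $H$-limit maps $P$ to $\cC_z(y)P$.
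\end{proof}

For $G\in L^2(\R^d;\M)$ let $T^\ve G=\nabla v\in L^2(\R^d)$, where $\dv(b^\ve\nabla v)=\dv G$.

\begin{lemma}\label{l:model}
Let $2<p<\infty$ and let $B$ be a ball. Suppose that $p<p_z$, or that $B$ has radius at most $C_0\sqrt\ve$ for a fixed $C_0$. Then $\|T^\ve G\|_{L^{p'}(B)}\le C\|G\|_{p'}$ for $G$ supported in $B$, with $C$ independent of $\ve$ and $B$.
\end{lemma}

\begin{proof}
Let $w$ denote a solution of $\dv(b^\ve\nabla w)=0$. We claim that
\begin{equation}\label{lip}
\sup_{B_r(x)}|\nabla w|^2\lesssim\fint_{B_{2r}(x)}|\nabla w|^2\qquad\text{if }r\le|x|/4\text{ or }r\lesssim\sqrt\ve .
\end{equation}
If $r\le|x|/4$, rescale to $|x|=1$ and use $y_1=Q$ as a local coordinate. All derivatives of the coefficients in the remaining variables $y'$ are then bounded uniformly in $\ve$. We argue as in \cite{CKV}. Caccioppoli's inequality bounds all $y'$-derivatives of $\nabla w$ in $L^2_{\rm loc}$. By the equation, $\nabla_{y'}w$ and the flux in the direction $y_1$ are then locally bounded in $H^1_{y_1}H^j_{y'}$ for all $j$. They are therefore bounded, and they determine $\nabla w$. In the remaining case $|x|<4r\lesssim\sqrt\ve$, we have $|\nabla b^\ve|\lesssim1/r$ on the ball, and \eqref{lip} is the Schauder estimate.

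Let $\kappa<\kappa_z$. There are $\vartheta\in(0,1)$ and $R_0$ such that
\[
\|\nabla w\|_{L^2(B_{\vartheta R})}\le\vartheta^\kappa\|\nabla w\|_{L^2(B_R)}\qquad\text{for }R\ge R_0\sqrt\ve .
\]
Indeed, choose $\vartheta$ small using (K2) with an exponent between $\kappa$ and $\kappa_z$. A sequence of counterexamples with $R/\sqrt\ve\to\infty$ would contradict Lemma~\ref{l:cone} and the convergence of energies. We iterate this inequality and use \eqref{lip}, both below the scale $R_0\sqrt\ve$ and on $B_{|x|/4}(x)$. This gives
\[
|\nabla w(x)|\lesssim(|x|/R)^{\kappa-d/2}\Big(\fint_{B_R}|\nabla w|^2\Big)^{1/2},\qquad 0<|x|<R/2 .
\]
Together with \eqref{lip}, it yields $(\fint_{B'}|\nabla w|^q)^{1/q}\lesssim(\fint_{14B'}|\nabla w|^2)^{1/2}$. This holds for all balls $B'$ if $q<p_z$, and for all $q$ if $B'$ has radius $O(\sqrt\ve)$.

We now use the real-variable theorem of Caffarelli--Peral and Shen \cite{CP}, \cite[\S4.2]{Shen}. It says that this reverse H\"older inequality on the balls in $4B$, for some $q>p$, implies
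\[
\Big(\fint_B|T^\ve G|^p\Big)^{1/p}\lesssim\Big(\fint_{4B}|T^\ve G|^2\Big)^{1/2}+\Big(\fint_{4B}|G|^p\Big)^{1/p}.
\]
By the energy estimate, $1_BT^\ve1_B$ is uniformly bounded on $L^p$. It is symmetric, so it is also uniformly bounded on $L^{p'}$.
\end{proof}

\section{Uniform gradient estimates: Proofs of the upper bounds}\label{s:upper}

Every neighbourhood of a point may contain infinitely many resonances. The next lemma shows that a truncated corrector reduces all of them, except the one at the point itself, to a small error. The use of averaged gradients in Step~3 follows large-scale Calder\'on--Zygmund theory; compare \cite{NZ}.

\begin{lemma}\label{l:freeze}
Let $x_0\in\overline\Omega$ and $2<p<\infty$. There are $\rho,\ve_0,C>0$ such that
\[
\|\nabla u\|_p\le C\|L_\ve u\|_{W^{-1,p}(\Omega)}
\]
for $\ve<\ve_0$ and all $u\in H^1_0(\Omega)$ supported in $B_\rho(x_0)$, provided that either $p<p_{x_0}$ or the support of $u$ has diameter at most $\sqrt\ve$.
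\end{lemma}

\begin{proof}
Put $b(x)=\Pi_{x_0}(AF_{x_0})(\Phi(x)/\ve)$. If $x_0\notin\cZ$, then $b$ is constant. If $x_0\in\cZ$, we first make $\varphi_k$ quadratic near $x_0$ by the Morse lemma. The change of variables can be chosen tangent to the identity at $x_0$, so it preserves the profile and the cone. Then $b$ agrees near $x_0$ with a translate of \eqref{model}, and we extend it to $\R^d$ by that formula.

Extend $u$ by zero and write $L_\ve u=\dv f$ with $\|f\|_p\lesssim\|L_\ve u\|_{W^{-1,p}}$. Let $B$ contain the support of $u$: take $B=B_\rho(x_0)$ in the first case, and a ball of radius $2\sqrt\ve$ in the second. Let $\delta\in(0,1)$. Only constants written $C_\delta$ may depend on $\delta$.

\emph{Step 1: correctors.} All $\xi_l$ in this step are evaluated at $x_0$. With $e_l=e^{2\pi il\cdot\theta}$, \eqref{cell} gives
\[
F_{x_0}P-P=\sum_{l\notin\cK_{x_0}}c_l\otimes\xi_l\,e_l,\qquad
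(1-\Pi_{x_0})AF_{x_0}P=\sum_{l\notin\cK_{x_0}}J_le_l,\qquad J_l\xi_l=0 .
\]
Truncate these sums so that the tails are uniformly much smaller than $\delta$. Summing over the retained modes, put
\[
\chi=\sum\frac{c_le_l}{2\pi i},\qquad
\sigma_{jj'}=\sum\frac{J_{l,j}\xi_{l,j'}-J_{l,j'}\xi_{l,j}}{2\pi i|\xi_l|^2}\,e_l,\qquad
X=\ve\chi(\Phi/\ve),\quad S=\ve\sigma(\Phi/\ve).
\]
Choose $K=K(\delta)\ge1$ such that $|X|+|S|\le\delta h$, where $h=K\ve$. Next choose $\rho$, and then $\ve_0$, so small that on $B_{4\rho}(x_0)\cap\Omega$ the identity \eqref{ident} holds with
\[
|Y|\le\delta,\qquad h|\nabla b|+h^2|\nabla^2b|\le1 .
\]
This is possible since $D\Phi$ is continuous, $|\nabla b|\lesssim\rho/\ve$ and $|\nabla^2b|\lesssim\rho^2/\ve^2+1/\ve$. We also arrange that $4B\subset B_{4\rho}(x_0)$, that $h$ is much smaller than the radius of $B$, and that $B_{5\rho}(x_0)\subset\Omega$ if $x_0\in\cZ$.

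\emph{Step 2: the mollified gradient.} Let a subscript $h$ denote convolution with an even mollifier supported in $B_h$. Put $E_R(y)=(\fint_{B_R(y)}|\nabla u|^2)^{1/2}$. We claim that
\begin{equation}\label{moll}
\|\nabla u_h\|_p\le C\delta^{1/2}\|E_h\|_p+C_\delta\|f\|_p .
\end{equation}
Let $G$ be supported in $2B$ with $\|G\|_{p'}=1$, and solve $\dv(b\nabla v)=\dv G_h$. We do this in $\R^d$ if $x_0\in\cZ$, and in $\Omega$ with zero boundary values otherwise. Lemma~\ref{l:model}, or the estimate for constant coefficients, gives $\|\nabla v\|_{L^{p'}(4B\cap\Omega)}\le C$. Put
\[
\mathcal M(y)=\sup_{B_h(y)\cap\Omega}\big(|\nabla v|+h|\nabla^2v|\big).
\]
Interior and boundary Schauder estimates at the scale $h$ give $\mathcal M(y)^{p'}\lesssim h^{-d}\int_{B_{3h}(y)}(1_\Omega|\nabla v|^{p'}+|G|^{p'})$ for $y\in3B$. Hence $\|\mathcal M\|_{L^{p'}(3B)}\le C$.

Apply Lemma~\ref{l:two} with $\zeta=\min\{1,\dist(\cdot,\partial\Omega)/(\delta h)\}$. It gives
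\[
\int\nabla u_h\cdot G=\int b\nabla v\cdot\nabla u=\int A^\ve\nabla u\cdot\nabla V-\int r_v\cdot\nabla u .
\]
On $B$ we have $|r_v|\lesssim(\delta+1_{\{\zeta<1\}})(|\nabla v|+h|\nabla^2v|)$. The set $\{\zeta<1\}\subset\Omega$ occupies a fraction $O(\delta)$ of any ball of radius $h$. Averaging over these balls gives
\[
\int|r_v||\nabla u|\le C\delta^{1/2}\int_{2B}\mathcal ME_h\le C\delta^{1/2}\|E_h\|_p .
\]
In the other term we may replace $V$ by $\phi(V-c)$, where $\phi\in C_c^\infty(2B)$ equals $1$ on $B$. Here $c$ is the mean of $V$ on $2B$ if $2B\subset\Omega$, and $c=0$ otherwise. The equation and Poincar\'e's inequality bound this term by $C\|f\|_p\|\nabla V\|_{L^{p'}(3B\cap\Omega)}\le C_\delta\|f\|_p$. This proves \eqref{moll}.

\emph{Step 3: absorption.} Caccioppoli's inequality, valid also at the boundary for the extension by zero, gives
\[
E_R(y)^2\lesssim R^{-2}\inf_c\fint_{B_{4R}(y)}|u-c|^2+\fint_{B_{4R}(y)}|f|^2 .
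\]
Take $R=Lh$ with $L\ge1$ and write $u=u_h+(u-u_h)$. The quadratic mean of $u-u_h$ on $B_{4R}(y)$ is at most $ChE_{5R}(y)$. Since $\|E_{5R}\|_p\lesssim\|E_R\|_p<\infty$, we get
\[
\|E_R\|_p\le C\|\nabla u_h\|_p+CL^{-1}\|E_R\|_p+C\|f\|_p .
\]
Fix $L$ so large that the middle term is absorbed. Then use $E_h\le L^{d/2}E_R$ and \eqref{moll}, and fix $\delta$ small. We obtain $\|E_h\|_p\le C_\delta\|f\|_p$. Finally $|\nabla A^\ve|\le C_\delta/h$. The classical local $W^{1,p}$ estimate at the scale $h$ therefore gives $\|\nabla u\|_p\le C_\delta(\|E_h\|_p+\|f\|_p)$.
\end{proof}

\begin{proof}[{\bf Proof of the upper bounds in Theorem~\ref{t:reg}}]
For $\ve$ bounded away from zero the estimates are classical. For $p>2$ define $\tilde p$ by $1/\tilde p=\min\{1/2,\,1/p+1/d\}$. If $\phi$ is smooth, the product rule and Sobolev's inequality give
\begin{equation}\label{cut}
\|L_\ve(\phi u)\|_{W^{-1,p}}\lesssim\|L_\ve u\|_{W^{-1,p}}+\|\nabla u\|_{\tilde p}.
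\end{equation}
Let $2<p<p_*$ and cover $\overline\Omega$ by finitely many balls from Lemma~\ref{l:freeze}. A partition of unity gives $\|\nabla u\|_p\lesssim\|L_\ve u\|_{W^{-1,p}}+\|\nabla u\|_{\tilde p}$. Finitely many iterations reduce the last exponent to $2$. With duality, this proves the sufficiency in (i).

Now let $u=L_\ve^{-1}f$ with $\|f\|_\infty\le1$, and put $\Theta_q=\sup_x(\fint_{B_{\sqrt\ve}(x)}|\nabla u|^q)^{1/q}$. By what we have just proved, $\Theta_2\lesssim\ve^{-d/(2p)}$ for $2\le p<p_*$. Apply the second case of Lemma~\ref{l:freeze} to $\phi(u-c)$. Here $\phi$ is a cut-off at the scale $\sqrt\ve$, and $c$ is a local mean of $u$, or zero near $\partial\Omega$. The rescaled form of \eqref{cut} gives $\Theta_q\lesssim1+\Theta_{\tilde q}$ for every $2<q<\infty$. The constant is uniform because $\overline\Omega$ is compact. Thus $\Theta_q\lesssim\ve^{-d/(2p)}$, and the Schauder estimate at the scale $\ve$ yields
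\[
\|\nabla u\|_\infty\lesssim1+\ve^{-d/(2q)}\Theta_q\lesssim\ve^{-d/(2q)-d/(2p)} .
\]
Letting $q\to\infty$ and $p\to p_*$ proves the upper bound in (ii) for $L^\infty$. For finite exponents above or equal to $p_*$, interpolate with (i).
\end{proof}

\section{Concentration at resonance points: Proofs of the lower bounds}\label{s:lower}

Lemma~\ref{l:cone} compares the medium with its cone over a bounded range of scales. We must show that the singularity persists over all scales between $\sqrt\ve$ and $1$. We use duality and a growth alternative on annuli, of the kind introduced by Simon \cite{Simon}.

\begin{lemma}\label{l:conc}
Let $\alpha_z<1$ and $\gamma>\kappa_z$. There are $c,R_0>0$ with the following property. Whenever $R_0\sqrt\ve\le r_0\le1/R_0$, there is $f$ with $\|f\|_\infty\le1$ and
\[
\|\nabla L_\ve^{-1}f\|_{L^2(B_{r_0}(z))}\ge c\,r_0^\gamma .
\]
\end{lemma}

\begin{proof}
Take $z=0$. By (K1) we may decrease $\gamma$ so that $\beta=1-d/2-\gamma<0$ is not the real part of an exponent. For a function $v$ put $\mu(r)=r^\gamma\|\nabla v\|_{L^2(B_r\setminus B_{r/2})}$.

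\emph{Step 1.} There is a large $K$ such that, if $K\sqrt\ve\le r\le K^{-2}$ and $\dv(A^\ve\nabla v)=0$ in $B_{Kr}\setminus\overline B_{r/(2K)}$, then
\begin{equation}\label{alt}
\mu(r)\le\tfrac12\sup_{r/K\le r'\le Kr}\mu(r').
\end{equation}
Otherwise take counterexamples with $K\to\infty$, rescale to $r=1$ and normalize $\mu(1)=1$. By Lemma~\ref{l:cone}, after subtracting constants a subsequence converges weakly to a solution $v$ for $\cC_z$ in $\R^d\setminus\{0\}$, with $\mu\le2$ at all radii. It is not constant, because the energies converge. Local regularity gives $|\nabla v|\lesssim|y|^{\beta-1}$, so $|v-v(\infty)|\lesssim|y|^\beta$. This contradicts (K3). We fix $K$ with $B_{2/K}\subset\Omega$.

\emph{Step 2.} Let $T>2$ be a large constant and $r_1=Tr_0$. Take a non-constant power solution with $\re\lambda=\alpha_z$. Its real or imaginary part $w$ satisfies $\|\nabla w\|_{L^2(B_{1/T})}\ge cT^{-\kappa_z}\|\nabla w\|_{L^2(B_1)}>0$, with $c$ independent of $T$. Let $u$ solve $\dv(A^\ve\nabla u)=0$ in $B_{r_1}$ with boundary values $w(\cdot/r_1)$. By Lemma~\ref{l:cone} and weak lower semicontinuity,
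\begin{equation}\label{start}
\|\nabla u\|_{L^2(B_{r_0})}\ge cT^{-\kappa_z}\|\nabla u\|_{L^2(B_{r_1})},
\end{equation}
provided that $R_0$ is large enough, depending on $T$.

Put $g=1_{B_{r_0}}\nabla u/\|\nabla u\|_{L^2(B_{r_0})}$ and $v=-L_\ve^{-1}\dv g$, so that $\|\nabla v\|_2\le C$. Let $\phi\in C_c^\infty(B_{r_1})$ equal $1$ on $B_{r_1/2}$. Let $\bar u,\bar v$ be the means over $B_{r_1}\setminus B_{r_1/2}$. The equations for $v$ and $u$ give
\[
\|\nabla u\|_{L^2(B_{r_0})}=\int A^\ve\nabla v\cdot\nabla\big(\phi(u-\bar u)\big)-\int A^\ve\nabla u\cdot\nabla\big(\phi(v-\bar v)\big).
\]
By symmetry only the terms containing $\nabla\phi$ remain. Poincar\'e's inequality and \eqref{start} now imply $\mu(r_1)\ge cT^{\gamma-\kappa_z}r_0^\gamma$.

\emph{Step 3.} On $[2r_0,2Kr_0]$ we have $\mu\le C(2Kr_0)^\gamma$. Fix $T$ so that $\mu(r_1)$ exceeds both this bound and $r_0^\gamma$. Then enlarge $R_0$ so that $r_1\le K^{-2}$. Let $\hat r$ maximize $\mu$ on $[2r_0,1/K]$. It does not lie in $[2r_0,2Kr_0]$, and by \eqref{alt} it does not lie in $[2Kr_0,K^{-2}]$. Hence $\hat r\ge K^{-2}$ and $\mu(\hat r)\ge r_0^\gamma$. Caccioppoli's inequality, in its standard form with an $L^1$ norm on the right, gives $\|v\|_1\ge cr_0^\gamma$. For $f=v/|v|$, with $f=0$ where $v=0$, we conclude that
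\[
cr_0^\gamma\le\int f\cdot v=\int g\cdot\nabla L_\ve^{-1}f\le\|\nabla L_\ve^{-1}f\|_{L^2(B_{r_0})}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf End of the proof of Theorem~\ref{t:reg}}]
The norms in (ii) and (iii) are bounded below by a positive constant, as one sees by testing the equation with a fixed function in $C_c^\infty(\omega)$. If $\alpha_z<1$, take $r_0=R_0\sqrt\ve$ in Lemma~\ref{l:conc}. H\"older's inequality gives
\[
\|\nabla L_\ve^{-1}f\|_{L^p(B_{r_0}(z))}\ge c\,\ve^{\frac12(\gamma-\frac d2+\frac dp)} .
\]
Letting $\gamma\downarrow\kappa_z$ proves (iii), and taking the infimum over $z$ completes (ii). In particular, the uniform estimate in (i) fails for $p>p_*$. By \v Sne\u{\i}berg's theorem \cite{Sneiberg}, uniform invertibility of a uniformly bounded family of operators on a complex interpolation scale is an open condition in the exponent. So the estimate also fails at $p=p_*<\infty$. Duality gives the failure for $p\le p_*'$.
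\end{proof}

\section{The homogenization error: Proofs of convergence results}\label{s:error}

Small divisors may make the corrector singular on a dense set. We regularize it by a mass term and integrate the small divisors in $x$. Put $\tau=\sqrt\ve$. With $s$ from (A2), or $s=m+1$ if (A2) is not assumed, define
\[
W(x)=\sum_{l\ne0}\frac{|l|^{-s}}{|\xi_l(x)|+\tau},\qquad W_1(x)=\sum_{l\ne0}\frac{|l|^{-2s-1}}{|\xi_l(x)|+\tau}.
\]
Then $1\lesssim W_1\le W\lesssim1/\tau$ and $|\nabla W_1|\lesssim W^2$.

\begin{lemma}\label{l:mass}
There are Lipschitz functions $X,S$ and a symmetric, uniformly elliptic tensor field $b$ such that \eqref{ident} holds in $\Omega$ and
\[
|X|+|S|\lesssim\ve W_1,\qquad|\nabla X|\lesssim1,\qquad|Y|+|b-\bar A|\lesssim\ve W^2,\qquad|\nabla b|\lesssim W .
\]
\end{lemma}

\begin{proof}
Fix $x$. The energy estimate and induction with difference quotients show that the solution of $\tau^2\chi-\mathsf D\cdot(A\mathsf D\chi)=\mathsf D\cdot g+\tau g_0$ on $\T^m$ satisfies
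\begin{equation}\label{en}
\|\mathsf D\chi\|_{H^j}+\tau\|\chi\|_{H^j}\le C_j\big(\|g\|_{H^j}+\|g_0\|_{H^j}\big)\qquad\text{for all }j .
\end{equation}
For $|P|=1$ take $g=AP$ and $g_0=0$. Put $J=A(P+\mathsf D\chi)$ and $b(x)P=\int J\,d\theta$. Then $\chi$ has mean zero and $|\hat\chi_l|\le C_j|l|^{-j}/(|\xi_l|+\tau)$. Thus $\chi=O(W_1)$ in every $H^j(\T^m)$.

Let a prime denote a derivative in $x$. Then
\[
\tau^2\chi'-\mathsf D\cdot(A\mathsf D\chi')=\mathsf D\cdot\big(A'(P+\mathsf D\chi)+A\mathsf D'\chi\big)+\mathsf D'\cdot J .
\]
The last term has mean zero and is bounded in every $H^j$. It equals $(\tau^2-\mathsf D\cdot\mathsf D)\psi$, where $\mathsf D\psi$ and $\tau\psi$ are $O(W)$. By \eqref{en}, $\mathsf D\chi'$ and $\tau\chi'$ are $O(W)$. Consequently $J'=O(W)$ and $\chi'=O(W^2)$ in every $H^j$. In particular $|\nabla b|\lesssim W$.

Put $\Xi=(\tau^2-\mathsf D\cdot\mathsf D)^{-1}(J-bP)$ and $\sigma_{ij}=\mathsf D_i\Xi_j-\mathsf D_j\Xi_i$. Since $\mathsf D\cdot J=\tau^2\chi$,
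\[
J-bP=\mathsf D\cdot\sigma+\tau^2\Xi-\tau^2\mathsf D(\tau^2-\mathsf D\cdot\mathsf D)^{-1}\chi .
\]
The Fourier series show that $\sigma=O(W_1)$, that $\sigma'=O(W^2)$, and that the last two terms are $O(\tau^2W^2)$. Hence $XP=\ve\chi(x,\Phi/\ve)$ and $SP=\ve\sigma(x,\Phi/\ve)$ have the stated properties.

Finally, $bP\cdot P$ is the minimum of $\int A(P+\mathsf D\chi)\cdot(P+\mathsf D\chi)+\tau^2|\chi|^2$, so $b\ge\bar A$. As a competitor, take the potential of the part of $F_xP-P$ with $|\xi_l|\ge\tau$. By \eqref{cell}, its energy exceeds $\bar AP\cdot P$ by at most $C\sum_{l\neq0}\tau^2|\hat F_{x,l}|^2(|\xi_l|+\tau)^{-2}\lesssim\tau^2W^2$.
\end{proof}

\begin{lemma}\label{l:bil}
Put $\Lambda_f=\|f\|_2+\|W\nabla L_0^{-1}f\|_2$. For $f,g\in L^2(\Omega)$,
\[
\Big|\int g\cdot(L_\ve^{-1}-L_0^{-1})f\Big|\lesssim\ve\Lambda_f\Lambda_g .
\]
\end{lemma}

\begin{proof}
Let $u_0,u,u_\ve$ be the solutions with right-hand side $f$ and coefficients $\bar A,b,A^\ve$, respectively. Define $v_0,v,v_\ve$ from $g$ in the same way. The energy estimate gives $\|\nabla(u-u_0)\|_2\lesssim\|\ve W^2\nabla u_0\|_2\lesssim\tau\Lambda_f$. Hence $\|W\nabla u\|_2\lesssim\Lambda_f$. The difference quotient proof of $H^2$ regularity gives
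\[
\|\nabla^2u\|_2\lesssim\|f\|_2+\|(1+|\nabla b|)\nabla u\|_2\lesssim\Lambda_f .
\]
Also $|\int g\cdot(u-u_0)|=|\int(\bar A-b)\nabla u\cdot\nabla v_0|\lesssim\ve\Lambda_f\Lambda_g$.

Let $\varrho=\dist(\cdot,\partial\Omega)$ and $\Sigma=\{\varrho<\ve W_1\}$. Let $\nu$ be a smooth field equal to $\nabla\varrho$ near $\partial\Omega$. For small $\ve$ we have $1_\Sigma\le-\nu\cdot\nabla(\ve W_1-\varrho)_++C\ve W^2$. Multiply by $|\nabla u|^2$ and integrate by parts. The boundary term equals $-\int_\Omega\dv(\ve W_1|\nabla u|^2\nu)$, so
\begin{equation}\label{layer}
\int_\Sigma|\nabla u|^2\lesssim\ve\int\big(W^2|\nabla u|^2+W|\nabla u||\nabla^2u|\big)\lesssim\ve\Lambda_f^2 .
\end{equation}

Apply Lemma~\ref{l:two} with $\zeta=\min\{1,\varrho/(\ve W_1)\}$, and call the two approximations $U$ and $V$. Since $\ve W_1|\nabla\zeta|\lesssim1_\Sigma$,
\[
|r_u|\lesssim(\ve W^2+1_\Sigma)|\nabla u|+\ve W|\nabla^2u|,\qquad|\nabla V|\lesssim|\nabla v|+\ve W|\nabla^2v| .
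\]
By \eqref{layer} and $\tau W\lesssim1$, we get $\|r_u\|_2\lesssim\tau\Lambda_f$ and $\int|r_u||\nabla V|\lesssim\ve\Lambda_f\Lambda_g$. Likewise $\|\nabla(v_\ve-V)\|_2\lesssim\|r_v\|_2\lesssim\tau\Lambda_g$. Testing the identity for $U$ with $v_\ve$ gives
\[
\int g\cdot(U-u_\ve)=\int r_u\cdot\nabla V+\int r_u\cdot\nabla(v_\ve-V)=O(\ve\Lambda_f\Lambda_g).
\]
Since $\|U-u\|_2\lesssim\ve\Lambda_f$, the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:rate}}]
(i) The function $\tau W$ is bounded and tends to zero outside the countable set $\cZ$. Thus $\tau\Lambda_g\lesssim\|g\|_2$, and $\tau\Lambda_f\to0$ for fixed $f$. Lemma~\ref{l:bil} gives $L_\ve^{-1}f\to L_0^{-1}f$ in $L^2$. The convergence is uniform on the unit ball of $L^2$, which is compact in $H^{-1}$.

(ii) Let $2<p<p_*$ with $1/p\ge1/2-1/d$. Passing to the limit in Theorem~\ref{t:reg}(i) gives $\|\nabla L_0^{-1}f\|_p\lesssim\|f\|_2$. Let $1/t=1/2-1/p$, so that $t\ge d$. By (A2), $\|W\|_q\lesssim1$ for $q<d$. Therefore
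\[
\ve\Lambda_f^2\lesssim\ve\|W\|_t^2\|f\|_2^2\lesssim\ve\,\tau^{-2(1-q/t)}\|f\|_2^2=\ve^{q/t}\|f\|_2^2 .
\]
The supremum of $q/t$ over the admissible $p,q$ is $\min\{1,\kappa_*\}$.

(iii) Here $\kappa_*<d/2$. Choose $z$ and $\gamma$ with $\kappa_z<\gamma<d/2$ and $\gamma$ close to $\kappa_*$. Fix a small $r$ and apply Lemma~\ref{l:conc} with $r_0=r$ and a parameter $\ve'\to0$. Caccioppoli's inequality gives
\[
\inf_{c'\in\R^N}\|L_{\ve'}^{-1}f_{\ve'}-c'\|_{L^2(B_{2r}(z))}\ge cr^{1+\gamma}-Cr^{2+d/2}\ge\tfrac c2r^{1+\gamma}.
\]
By (i), the same holds for $L_0^{-1}f$, where $f$ is a weak-$*$ limit of the $f_{\ve'}$. Now take $r=\ve^{1/2+\eta}$. By Theorem~\ref{t:reg}(ii), the corresponding quantity for $L_\ve^{-1}f$ is at most $r^{1+d/2}\ve^{-(d/2-\kappa_*)/2-o(1)}$. This is $o(r^{1+\gamma})$ if $\gamma$ is close enough to $\kappa_*$, depending on $\eta$. Hence $\mathcal E(\ve)\gtrsim\ve^{(1/2+\eta)(1+\gamma)}$. Since $\eta$ and $\gamma-\kappa_*$ can be arbitrarily small, (iii) follows.
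\end{proof}

\section{Homogenization of strained lattices and of layered bodies}\label{s:appl}

We first compute the exponents of a weak scalar resonance. The matrix $\mathsf R$ below is the one which governs differentiability of solutions in the work of Maz'ya and McOwen \cite{MM}.

\begin{lemma}\label{l:pert}
Let $N=1$, let $\bar a$ be positive definite, and let $H$ be symmetric and invertible. There is a symmetric matrix $\beta$ with the following property. Suppose that $H_j\to H$ and that the profiles $a_j$ have means $\bar a_j\to\bar a$, with
\[
a_j(t)-\bar a_j=s_j\big(\beta\cos2\pi t+o(1)\big)\ \text{ uniformly in }t,\qquad0<s_j\to0 .
\]
Then, for large $j$, the cone formed from $a_j$ and $H_j$ has an exponent with $\frac12<\re\lambda<1$.
\end{lemma}

\begin{proof}
By linear changes of variables we may assume $\bar a_j=I$ and $H=\diag(h_1,\dots,h_d)$. Expanding \eqref{lam} shows that the cone is
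\[
\cC=I+\tfrac12s_j^2\big(\mathsf P+o(1)\big),\qquad\mathsf P(\omega)=-\beta n(\omega)\otimes\beta n(\omega),\quad\omega\in S^{d-1}.
\]
A number $\lambda$ is an exponent exactly when the form
\[
\fint_{S^{d-1}}\cC\,(\lambda\psi\omega+\nabla_\omega\psi)\cdot\big((2-d-\lambda)\phi\omega+\nabla_\omega\phi\big)
\]
is degenerate on $H^1(S^{d-1})$. For $\cC=I$ and $\lambda=1$, its kernel consists of the linear functions. Take $\psi=e\cdot\omega$ and $\phi=e'\cdot\omega$. The $\lambda$-derivative of the form is then $-e\cdot e'$, and the contribution of $\mathsf P$ is $\mathsf Re\cdot e'$, where
\begin{equation}\label{MM}
\mathsf R=\fint_{S^{d-1}}(I-d\,\omega\otimes\omega)\,\mathsf P(\omega)\,d\omega .
\end{equation}
Eliminating the complement of the kernel leaves the holomorphic equation
\[
\det\big((1-\lambda)I+\tfrac12s_j^2\mathsf R+o(s_j^2)\big)=0\qquad\text{for }|\lambda-1|\le Cs_j^2 .
\]
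By Rouch\'e's theorem, each eigenvalue $\mu$ of $\mathsf R$ gives an exponent $1+\frac12s_j^2(\mu+o(1))$.

Take $\beta=\diag(1,\delta,0,\dots,0)$. By reflection symmetry $\mathsf R$ is diagonal, and
\[
\mathsf R_{22}=d\,\delta\,h_1h_2\fint_{S^{d-1}}\frac{\omega_1^2\omega_2^2}{|H\omega|^2}\,d\omega+O(\delta^2).
\]
This is negative if $\delta$ is small and $\delta h_1h_2<0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:generic}}]
Fix a ball $\omega\subset\Omega$. Let $\mathcal G$ be the set of positive $a\in C^\infty(\T^m)$ for which some cone at a point of $\omega\cap\cZ$ has an exponent with $\frac12<\re\lambda<1$. For fixed $z$ the cone depends continuously on $a$ in the uniform norm, by \eqref{leaf} and \eqref{lam}. Isolated eigenvalues of a Fredholm pencil persist under small perturbations. So $\mathcal G$ is open, and we prove that it is dense.

\emph{Step 1: high resonances.} Start from a point of $\omega\cap\cZ$ and its vector $k$. The implicit function theorem gives non-degenerate critical points $z(\varkappa)\in\omega$ of $\varkappa\cdot\Phi$ for $\varkappa\in\R^m$ near $k$. By (A1) this continuous map is not constant, so its image is uncountable. Choose $\varkappa$ with $x_0=z(\varkappa)\notin\cZ$. Choose primitive vectors $k_j$ whose directions tend to that of $\varkappa$. Then $|k_j|\to\infty$, the corresponding resonance points $z_j$ tend to $x_0$, and $\nabla^2\varphi_{k_j}(z_j)/|k_j|$ tends to an invertible matrix $H$. Since $x_0\notin\cZ$, we have $\Gamma_{z_j}\to\Gamma_{x_0}$ strongly. Hence $F_{z_j}\to F:=F_{x_0}$ in $L^2(\T^m)$.

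\emph{Step 2: a preliminary perturbation.} Since $\Phi$ is an immersion, there are $l_i\in\Z^m$ such that the matrices $n_i\otimes n_i$, with $n_i=\xi_{l_i}(x_0)/|\xi_{l_i}(x_0)|$, form a basis of the symmetric matrices. Consider
\[
M_i(a)=\int_{\T^m}\cos(2\pi l_i\cdot\theta)\,F^TF\,d\theta .
\]
For $a=1+\sigma\sum_i\cos(2\pi l_i\cdot\theta)$, \eqref{cell} gives $M_i=-\sigma n_i\otimes n_i+O(\sigma^2)$. The $M_i$ are real-analytic along segments of positive functions. They therefore form a basis for a dense set of $a$. Fix such an $a$, and take $\beta$ from Lemma~\ref{l:pert} for $\bar A(x_0)$ and $H$. There is a trigonometric polynomial $g$ with $\int gF^TF\,d\theta=\beta$.

\emph{Step 3: creating a singular cone.} Let $a_j(\sigma,t)$ be the profile of $a+\sigma g$ at $z_j$, and let $\bar a_j(\sigma)$ be its mean in $t$. The uniform $H^i$ bounds for \eqref{cell} give
\[
a_j(\sigma,t)=\bar a_j(\sigma)+O(|k_j|^{-i})\qquad\text{for every }i,
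\]
uniformly for small $|\sigma|$. The variational form of \eqref{cell} gives $\bar a_j(\sigma)=\bar a_j(0)+\sigma\int gF_{z_j}^TF_{z_j}\,d\theta+O(\sigma^2)$. Fix an integer $J\ge2$, put $s_j=|k_j|^{-J}$, and consider the conductivity
\[
a+s_j\,g\cos(2\pi k_j\cdot\theta).
\]
By \eqref{leaf}, its profile at $z_j$ is
\[
a_j(s_j\cos2\pi t,t)=\bar a_j(0)+s_j(\beta\cos2\pi t+o(1)).
\]
Lemma~\ref{l:pert} shows that this conductivity lies in $\mathcal G$ for large $j$. It tends to $a$ in $C^{J-1}$, and $J$ is arbitrary. So $\mathcal G$ is dense.

Intersecting the sets $\mathcal G$ over a countable base of balls gives the first assertion. By Theorem~\ref{t:reg}(iii) and the Banach--Steinhaus theorem, for each of these balls the gradients are unbounded for a residual set of $f\in L^\infty(\Omega)$. These sets have a common element.
\end{proof}

\textit{Remark.} A single phase already suffices in three dimensions. For $\beta=I$ and $H=\diag(1,1,-\delta)$, formula \eqref{MM} gives $\mathsf R_{33}=-\delta+o(\delta)$. So, for small $\delta>0$ and then small $s>0$, the conductivity
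\[
1+s\cos\big(2\pi(x_1^2+x_2^2-\delta x_3^2)/\ve\big)
\]
in the unit ball has $p_*<\infty$.

\begin{proof}[{\bf Proof of Theorem~\ref{t:sharp}}]
Conditions (A1) and (A2) hold, and $\cZ=\{0\}$. Put $\mathcal V=1-\alpha^2$ and take
\[
A(t)P\cdot P=|P|^2+2q(t)\det P,\qquad|q|<1,\quad\int_\T q=0,\quad\int_\T q^2=\mathcal V .
\]
The minimizer in \eqref{lam} is $c=-q(\operatorname{cof}P)n$. So the cone and $\bar A$ both have the quadratic form $|Pn|^2+\alpha^2|Pn^\perp|^2$, with $n=x/|x|$. This is Meyers' example. Its exponents are the integer multiples of $\alpha$, so $\alpha_*=\kappa_*=\alpha$. By Theorem~\ref{t:rate}(ii), it remains to choose $q$ with $\mathcal E(\ve)\gtrsim\ve^\alpha$.

For $u=U\,x/|x|$ and $s=\log(|x|/\sqrt\ve)$, the homogeneous system reads
\begin{equation}\label{ode}
U_s=T-qU,\qquad T_s=qT+(1-q^2)U,\qquad q=q(e^{2s}).
\end{equation}
We take $q=0$ on $[0,\delta]$, where $0<\delta<1-\mathcal V$, and consider the regular solution, with $U=T=e^s$ near $s=-\infty$. The ratio $Z=T/U$ satisfies $Z_s=1-(Z-q)^2$, so it stays in $[0,2]$. Since $(\log U)_s=Z-q\le1-Z_s/2$, we have $0<U\le Ce^s$. The function $\mathcal W=(T-\alpha U)e^{\alpha s}$ satisfies
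\[
\mathcal W_s=\big[q(T+\alpha U)+(\mathcal V-q^2)U\big]e^{\alpha s}.
\]
Both $q$ and $\mathcal V-q^2$ have mean zero. One integration by parts gives $\mathcal W(s)=\mathcal W_\infty+O(e^{(\alpha-1)s})$, uniformly in $q$.

Let $v$ be periodic, equal to $0$ on $(0,\delta)$ and to $\mathcal V/(1-\delta)$ on $(\delta,1)$. Choose smooth admissible $q_j$ with $q_j\rightharpoonup0$ and $q_j^2\rightharpoonup v$. The solutions of \eqref{ode} converge locally uniformly to a solution of $U_{ss}=(1-v)U$ with $U_s\le U$. With $t=e^{2s}$, the numbers $\mathcal W_\infty$ therefore converge to
\[
\frac12\int_0^\infty(\mathcal V-v(t))\,U\,t^{\alpha/2-1}\,dt .
\]
The weight $Ut^{\alpha/2-1}$ is strictly decreasing. On each period, $\mathcal V-v$ has mean zero and is first positive and then negative. So the integral is positive, and we fix $q=q_j$ with $\mathcal W_\infty>0$. Since $U_s=(\alpha-q)U+\mathcal We^{-\alpha s}$ and $\int q\,ds$ is bounded, $U\le Ce^{\alpha s}$ for $s\ge0$. Consequently $Z-\alpha\ge ce^{-2\alpha s}$ for large $s$. At $|x|=1/2$ this says $Z-\alpha\ge c\ve^\alpha$.

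Let $u_0=\phi(|x|)|x|^{\alpha-1}x$, where $\phi=1$ on $[0,3/4]$ and $\phi=0$ near $1$. Put $f=L_0u_0\in L^2$. By symmetry, $L_\ve^{-1}f$ is a multiple of the solution above in $|x|<3/4$. On $1/2\le|x|\le3/4$, solutions of \eqref{ode} differ by a relative error $O(\ve)$ from those of the averaged system $U_s=T$, $T_s=\alpha^2U$ with the same data at $|x|=1/2$. Since $L_\ve^{-1}f\to u_0$, its radial component there is
\[
c_1|x|^\alpha+c_2|x|^{-\alpha}+O(\ve),\qquad|c_2|\ge c\ve^\alpha .
\]
Hence $\|L_\ve^{-1}f-u_0\|_2\ge c\ve^\alpha$.
\end{proof}

\textit{Remark (concentric elastic layers).} Let $\Omega$ be the unit ball, $d=N=3$ and $\Phi=|x|^2$. Consider the isotropic elastic energy $q(\tr e)^2+(1-q)|e|^2$, where $e$ is the strain and $q=q(|x|^2/\ve)\in(-\frac12,1)$. Adding a small constant multiple of the null Lagrangian $(\tr P)^2-\tr P^2$ makes the tensor positive definite without changing the operator. Let $\mathcal V\in[0,9/16)$ be the variance of $q$. For $u=U(r)x/r$, formula \eqref{lam} gives the energy density $U'^2+(2-4\mathcal V)U^2/r^2$, up to a null Lagrangian. Hence
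\[
\alpha_*\le-\tfrac12+\sqrt{\tfrac94-4\mathcal V}.
\]
By Theorem~\ref{t:reg}, any variation of $q$ makes the displacement gradient unbounded as $\ve\to0$. By Theorem~\ref{t:rate}, first order convergence fails if $\mathcal V>5/16$. If $\mathcal V>1/2$, then $\alpha_*<0$. In that case Lemma~\ref{l:conc} and Caccioppoli's inequality show that even the displacement is not uniformly bounded under bounded loads.

\section{Discussions}\label{s:disc}

For a generic system of phases, the macroscopic equation comes from the frozen cell problem \eqref{cell}, just as for one locally periodic lattice. The extreme values of the fields have a different origin. They are produced in regions of size $\sqrt\ve$ around the resonance points, and a computation that samples cell problems at typical points does not see them. Each exponent $\alpha_z$ can be obtained from one cell problem, the lamination formula and an eigenvalue problem on the sphere.

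The results have several limits. They concern smooth, uniformly elliptic coefficients with globally defined phases. Perforations, and the lattice fields of \cite{P15} that do not come from a phase map, are not covered. Powers of $\ve$ are determined only up to $\ve^{o(1)}$; in particular, we do not decide whether a uniform Lipschitz estimate holds when $\alpha_*=1$. When $\kappa_*<1$, Theorem~\ref{t:rate} places the exponent of the $L^2$ error between $\kappa_*$ and $(1+\kappa_*)/2$. Theorem~\ref{t:sharp} shows that $\kappa_*$ is attained, but we do not claim that it is attained for every medium.

\end{document}
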